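# Ground state energy of the magnetic Laplacian for fields vanishing to finite order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a smooth magnetic field vanish to order at most $\kappa$ on a bounded Lipschitz domain. At field strength $\beta$, the lowest Dirichlet and Neumann eigenvalues are of order $\beta^{2/(\kappa+2)}$, and the lowest Steklov eigenvalue is of order $\beta^{1/(\kappa+2)}$. The coefficients were known only under non-degeneracy assumptions. We attach model problems to all base points that slide towards the zero set, and we prove that the lower limit of the normalized eigenvalue is the least of their energies. This answers a question of Z. Shen. For analytic fields on subanalytic Lipschitz domains of any dimension, every eigenvalue has a leading term with a power-saving remainder. The coefficient can be strictly smaller than the one given by the Taylor polynomials of the field. For smooth fields in the plane, the limit exists when $\kappa\le1$ and can fail to exist when $\kappa=2$.

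## 1. Introduction of the problem and main results

We study the low eigenvalues of the magnetic Laplacian when the field is strong and has zeros. The question goes back to Montgomery [Mo]. With Neumann conditions, it governs the onset of superconductivity in a non-uniform field [PK, FH]. The order of magnitude of the ground state energy is known for every field that vanishes to finite order [Sh]. Our aim is to find the leading coefficient in the same generality.

The starting point is an idea of Bonnaillie-Noël, Dauge and Popoff [BDP]. On a corner domain, they supplement the model operator at a point by the models seen from nearby points. They show that the energy has a minimum on this larger family, and they build quasimodes whose centres slide with the semiclassical parameter. We apply this idea to the singularities of the field. In [BDP], a sliding model never has less energy than the model at the limit point. Here it can, and it then determines the leading term.

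### 1.1. The magnetic Laplacian and its low eigenvalues

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain. Let $A\in C^\infty(\mathbb R^n,\mathbb R^n)$, $B=\mathrm dA$ and $\nabla_A=\nabla+iA$. For $\beta>0$, let $\lambda_j(\beta)$ be the $j$-th min-max value of
$$\frac{1}{m(u)}\int_\Omega|\nabla_{\beta A}u|^2 .$$
We treat three cases together.

| Case | Admissible $u$ | $m(u)$ | $K$ | $p$ |
|---|---|---|---|---|
| (D) Dirichlet | $H^1_0(\Omega)$ | $\int_\Omega\lvert u\rvert^2$ | $\overline\Omega$ | $2$ |
| (N) Neumann | $H^1(\Omega)$ | $\int_\Omega\lvert u\rvert^2$ | $\overline\Omega$ | $2$ |
| (S) Steklov | $H^1(\Omega)$ | $\int_{\partial\Omega}\lvert u\rvert^2$ | $\partial\Omega$ | $1$ |

We assume that $B$ vanishes to finite order at each point of $K$. Let $\kappa$ be the largest of these orders, and let $\Sigma\subset K$ be the set where it is reached. We put
$$\varepsilon=\beta^{-1/(\kappa+2)},\qquad e_j(\varepsilon)=\varepsilon^p\lambda_j(\beta).$$

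### 1.2. Local ground state energies

Seen from a point $x$ at scale $\varepsilon$, the domain is $\varepsilon^{-1}(\Omega-x)$ and the field is $\varepsilon^{-\kappa}B(x+\varepsilon y)$. Up to $O(\varepsilon)$, this field is the polynomial
$$P_{x,\varepsilon}(y)=\sum_{|\alpha|\le\kappa}\varepsilon^{|\alpha|-\kappa}\,\frac{\partial^\alpha B(x)}{\alpha!}\,y^\alpha .$$
Let $E(P,\Pi)$ denote the ground state energy of the same problem for a polynomial field $P$ in an unbounded domain $\Pi$.

For $x\in\Sigma$, the polynomial $P_{x,\varepsilon}=P_x$ is homogeneous and independent of $\varepsilon$. If $\Omega$ is $C^1$, let $\Pi_x$ be $\mathbb R^n$ when $x\in\Omega$ and the tangent half-space when $x\in\partial\Omega$. We call $(P_x,\Pi_x)$ a *sitting model*. The constant found in earlier work is
$$\Theta=\inf_{x\in\Sigma}E(P_x,\Pi_x).$$

A *tangent model* is any limit of the rescaled fields and domains along sequences $x_k\in K$, $\varepsilon_k\to0$. Section 3.1 gives the precise definition. We allow $\operatorname{dist}(x_k,\Sigma)\gg\varepsilon_k$, and lower order terms can then survive in the limit. With $\mathfrak T$ the set of tangent models, we define
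$$\mathscr E=\inf_{X\in\mathfrak T}E(X).$$

### 1.3. Asymptotic formulas with remainders

*Case of smooth fields.* Shen proved that $\limsup e_1\le\Theta$ on $C^1$ domains, and asked for explicit lower bounds on $\liminf e_1$ under the same hypotheses [Sh, §1]. We find the exact value of this lower limit.

**Theorem 1.1.** *In each of the three cases, the infimum $\mathscr E$ is attained and*
$$\liminf_{\beta\to\infty}\ \beta^{-p/(\kappa+2)}\lambda_1(\beta)=\mathscr E>0 .$$
*If $\Omega$ is $C^1$, then $0<\Theta_-\le\mathscr E\le\Theta$, where $\Theta_-=\inf E(P_x+Q,\Pi)$. This infimum runs over $x\in\Sigma$, over closed polynomial 2-forms $Q$ of degree $<\kappa$, and over $\Pi=\Pi_x$ or, in cases* (D) *and* (N), $\Pi=\mathbb R^n$.

*Case of analytic fields.* Here the limit exists, however singular the zero set is. The domain may have edges and corners.

**Theorem 1.2.** *Assume in addition that $\Omega$ is subanalytic and that $B$ is real analytic near $K$. In each of the three cases and for every $j\ge1$, there are $\mathscr E_j>0$ and $\delta_j>0$ such that*
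$$\lambda_j(\beta)=\mathscr E_j\,\beta^{p/(\kappa+2)}\big(1+O(\beta^{-\delta_j})\big),\qquad\beta\to\infty .$$
*Moreover $\mathscr E_1=\mathscr E$.*

*Dimension 2.* The next result shows that $\mathscr E$ cannot be replaced by $\Theta$, and that analyticity cannot be replaced by smoothness.

**Theorem 1.3.** *Let $n=2$.*

(a) *On the unit disc, $\mathscr E<\Theta$ for $B=|x|^2-x_1$ in cases* (N) *and* (S), *and for $B=x_2^2-x_1^4$ in cases* (D) *and* (N).

(b) *If $\Omega$ is $C^1$, $B$ is smooth and $\kappa\le1$, then $e_1(\varepsilon)\to\mathscr E$ in all three cases.*

(c) *There are a smooth domain and a smooth field with $\kappa=2$ for which $e_1(\varepsilon)$ has no limit in any of the three cases. In cases* (D) *and* (N), *this also happens for a field with $\kappa=3$ whose set $\Sigma$ is a single interior point.*

### 1.4. Contents

Section 2 reviews earlier work. Section 3 defines the models and proves their coercivity and continuity. Theorems 1.1, 1.2 and 1.3 are proved in Sections 4, 5 and 6. Section 6 also lists the interior tangent models of an analytic planar field.

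### 1.5. Notations

We write $y=(y',y_n)$, and $\mathbf e_n$ is the last basis vector. The open ball of centre $z$ and radius $R$ is $\mathcal B(z,R)$, and $\mathcal B_R=\mathcal B(0,R)$. The norm $\|\cdot\|$ is the $L^2$ norm.

A *polynomial field* is a closed polynomial 2-form $P$ of degree $\le\kappa$. We set $|P|=\|P\|_{L^2(\mathcal B_1)}$ and use the potential $A_P(y)=\int_0^1t\,\iota_yP(ty)\,dt$. Constants $c,C$ may depend on $\Omega$, $B$ and $j$. We use the diamagnetic inequality $|\nabla|u||\le|\nabla_Au|$ without comment.

## 2. State of the art

### 2.1. Non-vanishing fields

For $\kappa=0$, the leading term is the least energy of the constant field models. We refer to [FH] for smooth domains and to [BDP] for corner domains. For a field with a zero, [BDP] gives the bound $\lambda_1=O(\beta^{2/3})$ but does not study the leading term.

### 2.2. Fields with a non-degenerate zero set

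Montgomery [Mo] treats a simple zero along a curve. Helffer and Mohamed [HM96] allow higher order, assuming that $|B|$ is comparable to a power of the distance to a submanifold or to a finite set. Marinescu and Savale [MS] obtain the leading term on closed manifolds when the field vanishes non-degenerately along submanifolds.

With Neumann conditions in the plane, first order vanishing is studied by Pan and Kwek [PK] and by Miqueu [Mi]. Dauge, Miqueu and Raymond [DMR] treat transversal self-crossings of the zero line.

### 2.3. General fields of finite order

The closest work is that of Shen [Sh]. On Lipschitz domains he proves $c\le e_1\le C$ in all three cases. On $C^{1,1}$ domains he proves $e_1\to\Theta$, with a remainder, under additional hypotheses on $B$. These include conditions on the directions in which $P_x$ is translation invariant. Theorem 1.3(a) shows that some such hypotheses are necessary.

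### 2.4. Origin of the tools

Polynomial models obtained along moving base points appear in the work of Helffer and Nourrigat on maximal hypoellipticity [HN], and of Helffer and Mohamed on essential spectra [HM88]. Lemma 3.1 is a local form of Shen's coercivity estimates. Stability of Neumann eigenvalues under uniform perturbations of the boundary goes back to [BD]. The nested localization in Lemma 4.1 follows an argument of Lindner and Seidel [LS].

Subanalytic geometry is used for sub-Riemannian Weyl laws in [CHT]. The one-dimensional operators in the two examples of Theorem 1.3(a) occur as small angle limits in [BR] and [DMR].

## 3. Tangent models and their energies

### 3.1. Definitions

Fix $\Lambda\ge1$, $r_0\in(0,1]$ and finitely many sets $K_i$ that cover $K$, each the intersection of $K$ with a closed ball. We choose them so that, in suitable orthonormal coordinates, $\Omega$ coincides with $\{z_n>\varphi_i(z')\}$ within distance $r_0$ of $K_i$. Here $\varphi_i$ is $\Lambda$-Lipschitz on $\mathbb R^{n-1}$. Away from the boundary, it is a very negative constant. After decreasing $r_0$, there is $t_0>0$ such that
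$$|P_{x,\varepsilon}|\ge t_0\qquad\text{for }\operatorname{dist}(x,K)\le r_0,\ \ \varepsilon\le1. \tag{3.1}$$

A *model* is a triple $X=(P,\varphi,w)$, where $P$ is a polynomial field and:

- in cases (D) and (N), $w=1$, and $\varphi$ is either $\Lambda$-Lipschitz with $\varphi(0)\le0$ or identically $-\infty$;
- in case (S), $\varphi$ is $\Lambda$-Lipschitz with $\varphi(0)=0$, and $w:\mathbb R^{n-1}\to[1,2\Lambda]$ is measurable.

Its domain is $\Pi=\{y_n>\varphi(y')\}$. We set $q_X(u)=\int_\Pi|\nabla_{A_P}u|^2$. We set $m_X(u)=\int_\Pi|u|^2$ in cases (D) and (N), and
$$m_X(u)=\int|u(y',\varphi(y'))|^2\,w(y')\,dy'$$
in case (S). Let $\mathcal H_R(X)$ consist of the functions of $H^1(\Pi)$, or of $H^1_0(\Pi)$ in case (D), that vanish outside $\mathcal B_R$. The energy $E(X)$ is the infimum of $q_X/m_X$ over $\bigcup_R\mathcal H_R(X)$. Integration along vertical lines gives
$$\|u\|\le2R\,q_X(u)^{1/2},\qquad u\in\mathcal H_R(X). \tag{3.2}$$

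For $x\in K_i$, the model $X_{x,\varepsilon}$ is written in the $i$-th coordinates. It consists of $P_{x,\varepsilon}$, of
$$\varphi_{x,\varepsilon}(y')=\varepsilon^{-1}\big(\varphi_i(x'+\varepsilon y')-x_n\big),$$
and in case (S) of $w=(1+|\nabla\varphi_{x,\varepsilon}|^2)^{1/2}$. The index $i$ is regarded as part of the datum $x$.

For $R\ge1$ we set
$$\mathbb D_R(X,\tilde X)=|P-\tilde P|+\sup_{|y'|\le R}\big|\max(\varphi,-R)-\max(\tilde\varphi,-R)\big|+\sup_Q\Big|\int_Q(w-\tilde w)\Big|,$$
where $Q$ runs over the coordinate cubes contained in $\{|y'|\le R\}$. Models converge when $\mathbb D_R\to0$ for every $R$. By the Arzelà–Ascoli and Banach–Alaoglu theorems, the set $\mathfrak M_T$ of models with $|P|\le T$ is compact.

The set $\mathfrak T$ consists of all limits of sequences $X_{x_k,\varepsilon_k}$ with $x_k\in K$ and $\varepsilon_k\to0$.

We also rescale the original problem. On $\Omega_\varepsilon=\varepsilon^{-1}\Omega$, put $A_\varepsilon(y)=\varepsilon^{-\kappa-1}A(\varepsilon y)$ and $q_\varepsilon(u)=\int_{\Omega_\varepsilon}|\nabla_{A_\varepsilon}u|^2$, and define $m_\varepsilon$ as in the table. Then $e_j(\varepsilon)$ is the $j$-th min-max value of $q_\varepsilon/m_\varepsilon$. By Taylor's formula and the Poincaré lemma, after a change of gauge,
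$$|A_\varepsilon(x/\varepsilon+y)-A_{P_{x,\varepsilon}}(y)|\le C\varepsilon R^{\kappa+2}\qquad\text{for }|y|\le R,\quad 1\le R\le1/\varepsilon. \tag{3.3}$$

### 3.2. Coercivity

**Lemma 3.1.** *Given $t_0>0$, there are $c,C$ with the following property. Let $P$ be a polynomial field with $|P|\ge t_0$, and let $a$ be a potential with $|a-A_P|\le c$ on $\mathcal B_C$. Let $\Pi$ be $\mathbb R^n$ or the epigraph of a $\Lambda$-Lipschitz function. Then, for all $u\in H^1(\Pi\cap\mathcal B_C)$,*
$$|P|^{\frac2{\kappa+2}}\int_{\Pi\cap\mathcal B_1}|u|^2+|P|^{\frac1{\kappa+2}}\int_{\partial\Pi\cap\mathcal B_{1/2}}|u|^2\le C\int_{\Pi\cap\mathcal B_C}|\nabla_au|^2 .$$

*Proof.* For a cube $Q$ of side $\ell$, set $t(Q)=\ell^2\max_{y\in Q}|P(y)|$. We claim that, for each $t_1>0$,
$$t(Q)\ge t_1\quad\Longrightarrow\quad\int_Q|\nabla_{A_P}u|^2\ge c(t_1)\,\ell^{-2}\int_Q|u|^2 . \tag{3.4}$$
By equivalence of norms on polynomials, a dyadic child $Q'$ of $Q$ satisfies $c_1t(Q)\le t(Q')\le t(Q)/4$. Subdividing as long as $t>t_1$, we split $Q$ into finitely many cubes with $t\in[c_1t_1,t_1]$.

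After rescaling these cubes to the unit cube, we obtain a compact set of non-zero fields. The lowest Neumann eigenvalue is continuous in the field. It is positive on this set, because $\nabla_{A_P}u=0$ with $u\ne0$ forces $P=0$. Summing over the cubes proves (3.4).

Now take $\ell=(t_0/|P|)^{1/(\kappa+2)}\le1$. Every cube $Q$ of side $\ell$ in a fixed ball has $t(Q)\ge c\,\ell^{\kappa+2}|P|=ct_0$. So (3.4) holds on $Q$. It also holds with $a$ in place of $A_P$, if $|a-A_P|$ is small enough.

Let $h=4\sqrt n\,\Lambda\ell$. The set $(\Pi\cap\mathcal B_1)+h\mathbf e_n$ is covered by cubes $Q\subset\Pi$ of a grid of side $\ell$. Integrating $\partial_n|u|$ along vertical segments of length $h$, we get
$$\int_{\Pi\cap\mathcal B_1}|u|^2\le2\sum_Q\int_Q|u|^2+2h^2\int_{\Pi\cap\mathcal B_{1+h}}\big|\nabla|u|\big|^2\le C\ell^2\int_{\Pi\cap\mathcal B_C}|\nabla_au|^2 .$$
For the boundary term, apply $\int_{\partial\Pi}v^2\le C\|v\|\,\|\partial_nv\|$ to $v=\chi|u|$, where $\chi\in C_c^\infty(\mathcal B_1)$ equals $1$ on $\mathcal B_{1/2}$. ∎

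Let $K_\varepsilon=\varepsilon^{-1}K$, and let $U_\varepsilon$ be the set of points of $\Omega_\varepsilon$ within distance $r_0/(2\varepsilon)$ of $K_\varepsilon$.

**Corollary 3.2.** *For small $\varepsilon$ and admissible $u$, the following hold.*

(a) $\int_{U_\varepsilon}|u|^2+m_\varepsilon(u)\le Cq_\varepsilon(u)$.

(b) *If $m_\varepsilon(u)>0$ and $q_\varepsilon(u)\le L\,m_\varepsilon(u)$, then there is $x\in K$ with $x/\varepsilon\in\operatorname{supp}u$ and $|P_{x,\varepsilon}|\le T$, where $T$ depends only on $L$.*

*Proof.* By (3.1) and (3.3), Lemma 3.1 applies around every point of $\overline{U_\varepsilon}$. Summing over a maximal $\frac12$-separated subset of $U_\varepsilon$, and over one of $K_\varepsilon$, gives (a). Summing over a maximal $\frac12$-separated subset $S$ of $K_\varepsilon\cap\operatorname{supp}u$ gives
$$m_\varepsilon(u)\le C\max_{x/\varepsilon\in S}|P_{x,\varepsilon}|^{-1/(\kappa+2)}\,q_\varepsilon(u),$$
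which implies (b). ∎

### 3.3. Continuity

A linear map $u\mapsto\tilde u$ between two spaces with forms $(q,m)$ and $(\tilde q,\tilde m)$ is called a *$\delta$-transfer* if
$$\tilde q(\tilde u)\le(1+\delta)\,q(u),\qquad\tilde m(\tilde u)\ge m(u)-\delta\,q(u).$$
If $m(u)>0$, $q(u)\le L\,m(u)$ and $\delta(1+L)\le\frac12$, then
$$\tilde m(\tilde u)>0,\qquad\tilde q(\tilde u)\le\big(L+2L(1+L)\delta\big)\,\tilde m(\tilde u). \tag{3.5}$$

**Lemma 3.3.** *Let $R\ge1$.*

(a) *Let $x\in K$ and $\varepsilon R^{\kappa+3}\le r_0/2$. A translation and a change of gauge identify $\mathcal H_R(X_{x,\varepsilon})$ with the admissible functions on $\Omega_\varepsilon$ that vanish outside $\mathcal B(x/\varepsilon,R)$. This is a $C\varepsilon R^{\kappa+3}$-transfer in both directions.*

(b) *There is $C_T\ge1$ with the following property. Let $X,\tilde X\in\mathfrak M_T$, and put $\eta=\mathbb D_{(n+3)R}(X,\tilde X)$ and $\delta=C_TR^{\kappa+2}\eta^{1/(2n)}$. If $\delta\le1$, there is a $\delta$-transfer from $\mathcal H_R(X)$ to $\mathcal H_{R+1}(\tilde X)$.*

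*Proof.* Part (a) follows from (3.3) and (3.2), the latter being valid for any potential.

For (b), we may assume $\eta>0$. Replace $\varphi$ and $\tilde\varphi$ by their maxima with $-(n+3)R$. This changes nothing for functions that vanish outside $\mathcal B_{R+1}$. Now $|\varphi-\tilde\varphi|\le\eta\le1$ on $\{|y'|\le(n+3)R\}$.

In case (D), extend $u$ by zero and put $\tilde u(y)=u(y-\eta\mathbf e_n)$. In cases (N) and (S), put $\tilde u(y)=u(y+\eta\mathbf e_n)$. In all cases $\tilde u\in\mathcal H_{R+1}(\tilde X)$. We write $q=q_X(u)$.

*The energy.* On $\mathcal B_R$ we have $|A_{\tilde P}(y\pm\eta\mathbf e_n)-A_P(y)|\le C\eta R^{\kappa+1}$, where $C$ depends on $T$. By (3.2),
$$q_{\tilde X}(\tilde u)^{1/2}\le(1+C\eta R^{\kappa+2})\,q^{1/2}.$$

*The mass.* In case (D) the mass is unchanged. In the other cases, set $v(y',t)=|u|(y',\varphi(y')+t)$ for $t>0$. Then
$$\|\partial_tv\|^2\le q,\qquad\|v\|_{H^1}^2\le CR^2q,\qquad\int\sup_tv^2\,dy'\le2\|v\|\,\|\partial_tv\|\le4Rq .$$
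In case (N), only the layer $0<t<2\eta$ can be lost, and its mass is at most $8\eta Rq$.

In case (S), we have $m_{\tilde X}(\tilde u)=\int v(y',s(y'))^2\,\tilde w\,dy'$ with $0\le s\le2\eta$. Put $f=v(\cdot,0)^2$. Since $\|v(\cdot,s)-v(\cdot,0)\|^2\le2\eta q$, this integral differs from $\int f\tilde w$ by at most $C(\eta R)^{1/2}q$.

It remains to bound $\int f(w-\tilde w)$. The trace $v(\cdot,0)$ has $H^{1/2}$ norm at most $CRq^{1/2}$. Hence
$$\|f(\cdot+z)-f\|_{L^1}\le CR^2|z|^{1/2}q .$$
Let $f_\rho$ be the moving average of $f$ over cubes of side $\rho=\eta^{1/n}$. Moving the average onto $w-\tilde w$, we obtain
$$\Big|\int f(w-\tilde w)\Big|\le C\|f-f_\rho\|_{L^1}+\rho^{1-n}\eta\,\|f\|_{L^1}\le CR^2\eta^{1/(2n)}q .\qquad∎$$

Finally, for small $\varepsilon$,
$$c\le e_j(\varepsilon)\le C. \tag{3.6}$$
The lower bound is Corollary 3.2(a). For the upper bound, fix $x\in\Sigma$, so that $|P_{x,\varepsilon}|$ is constant, and apply Lemma 3.3(a) to $j$ bump functions of fixed size with disjoint supports in $\mathcal B_1$. In cases (D) and (N), place them in the cone $\{y_n>\Lambda|y'|\}$. In case (S), centre them on the boundary.

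## 4. Lower and upper bounds for smooth fields

In this section we prove Theorem 1.1.

*Structure of the proof.* Sliding quasimodes give the upper bound. For the lower bound, we localize at all dyadic scales in succession. This produces a single base point that is good at every scale, so that its limit model has the right energy.

### 4.1. Nested localization

**Lemma 4.1.** *There are $T,c,C$ such that, for each small $\varepsilon$, some point $x_\varepsilon\in K$ satisfies $|P_{x_\varepsilon,\varepsilon}|\le T$ and has the following property. For every $R\in[2,c/\varepsilon]$, there is an admissible $u$ vanishing outside $\mathcal B(x_\varepsilon/\varepsilon,R)$ with*
$$m_\varepsilon(u)>0,\qquad q_\varepsilon(u)\le\big(e_1(\varepsilon)+CR^{-2}\big)\,m_\varepsilon(u).$$

*Proof.* Fix a real $\chi\in C_c^\infty(\mathcal B_1)$ with $\|\chi\|=1$, and set $\chi_{z,R}(y)=R^{-n/2}\chi((y-z)/R)$. The IMS identities hold pointwise in $y$:
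$$\int|\chi_{z,R}u|^2dz=|u|^2,\qquad\int|\nabla_{A_\varepsilon}(\chi_{z,R}u)|^2dz=|\nabla_{A_\varepsilon}u|^2+R^{-2}\|\nabla\chi\|^2|u|^2 .$$
Let $R\le r_0/(4\varepsilon)$, and let $Z$ be the set of $z$ with $\operatorname{dist}(z,K_\varepsilon)<R$. For $z\in Z$, the function $\chi_{z,R}u$ vanishes outside $U_\varepsilon$. Corollary 3.2(a) therefore gives
$$\int_Zm_\varepsilon(\chi_{z,R}u)\,dz=m_\varepsilon(u),\qquad\int_Zq_\varepsilon(\chi_{z,R}u)\,dz\le(1+CR^{-2})\,q_\varepsilon(u).$$
So if $m_\varepsilon(u)>0$, then for some $z$ the function $\chi_{z,R}u$ has positive mass, and its quotient is at most $1+CR^{-2}$ times that of $u$.

Let $k$ be the largest integer with $2^k\le r_0/(4\varepsilon)$. Start from a function $u_{k+1}$ with quotient at most $e_1+\varepsilon^2$. Applying the previous step with $R=2^k,\dots,2,1$, we get functions $u_l=\chi_{z_l,2^l}u_{l+1}$ with nested supports. By (3.6), the quotient of $u_l$ is at most
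$$(e_1+\varepsilon^2)\prod_{i\ge l}(1+C4^{-i})\le e_1+C'4^{-l}.$$

Corollary 3.2(b), applied to $u_0$, gives a point $x_\varepsilon$ with $|P_{x_\varepsilon,\varepsilon}|\le T$ and $x_\varepsilon/\varepsilon\in\operatorname{supp}u_0$. This point lies in every $\mathcal B(z_l,2^l)$. Hence $u_l$ vanishes outside $\mathcal B(x_\varepsilon/\varepsilon,2^{l+1})$. ∎

### 4.2. Passage to the limit

**Proposition 4.2.** *Let $\varepsilon_k\to0$.*

(a) *If $x_k\in K$ and $X_{x_k,\varepsilon_k}\to X$, then $\limsup e_1(\varepsilon_k)\le E(X)$.*

(b) *Along a subsequence, there are $x_k\in K$ such that $X_{x_k,\varepsilon_k}\to X$ and $E(X)\le\liminf e_1(\varepsilon_k)$.*

*Proof.* (a) Take $u\in\mathcal H_R(X)$ with $m_X(u)>0$. Transfer it to $X_{x_k,\varepsilon_k}$ by Lemma 3.3(b), and then to $\Omega_{\varepsilon_k}$ by Lemma 3.3(a). For fixed $R$, both errors tend to $0$. By (3.5), $\limsup e_1(\varepsilon_k)\le q_X(u)/m_X(u)$.

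(b) Pass to a subsequence along which $e_1(\varepsilon_k)$ tends to its lower limit $e$. Take $x_k=x_{\varepsilon_k}$ from Lemma 4.1. By compactness of $\mathfrak M_T$, we may assume that $X_{x_k,\varepsilon_k}\to X$. For fixed $R\ge2$, transfer the functions of Lemma 4.1 first to $X_{x_k,\varepsilon_k}$ and then to $X$. This gives $E(X)\le e+CR^{-2}$. Since $X$ does not depend on $R$, we conclude that $E(X)\le e$. ∎

### 4.3. Conclusion

Proposition 4.2(a) gives $\liminf e_1\le\mathscr E$. Part (b), applied to a sequence that realizes the lower limit, gives $X\in\mathfrak T$ with $E(X)\le\liminf e_1$. Hence $E(X)=\mathscr E=\liminf e_1$, and this number is positive by (3.6).

Now let $\Omega$ be $C^1$. Sitting models belong to $\mathfrak T$, so $\mathscr E\le\Theta$.

Let $X=\lim X_{x_k,\varepsilon_k}$. We may assume that $x_k\to x$. Since the $P_{x_k,\varepsilon_k}$ are bounded, $x\in\Sigma$, and the field of $X$ is $P_x$ plus lower order terms. Its domain is $\mathbb R^n$ or a translate of $\Pi_x$. In case (S), $w$ gives the surface measure. A translation changes only the lower order terms, so $E(X)\ge\Theta_-$.

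Finally, every translate of $P_x+Q$ has top degree part $P_x$, and thus has norm at least $ct_0$. Summing Lemma 3.1 over a covering by balls gives $\Theta_->0$. This proves Theorem 1.1. ∎

## 5. Asymptotics with remainder for analytic fields

In this section we prove Theorem 1.2.

*Structure of the proof.* We show that the set of all models at scale $\varepsilon$ converges at a power rate. We then localize $j$ low energy functions near at most $j$ points, and transfer them from one scale to another.

### 5.1. Convergence of the set of models

We call a set or a function *definable* if it is globally subanalytic. Bounded subanalytic sets are definable, and so are the restrictions to compact definable sets of functions analytic near them. We use three facts from [vdD, vdDM].

- **(O1)** Definability is preserved by first order formulas, in particular by suprema and infima.
- **(O2)** A definable subset of $\mathbb R$ is a finite union of points and intervals. A definable function of one variable is piecewise monotone. In a definable family, the number of pieces is bounded.
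- **(O3)** A definable function on $(0,1)$ that tends to $0$ at $0$ is $O(\varepsilon^\theta)$ for some $\theta>0$.

The sets $K_i$ and the derivatives of $B$ on $K$ are definable. We may take the $\varphi_i$ definable too: restrict each local graph to a closed ball, and extend it by composing with the nearest point projection.

Let $\mathbb D^0_R$ be $\mathbb D_R$ without its last term. For two models of the form $X_{x,\varepsilon}$, at possibly different scales, we claim that
$$\mathbb D_R\le CR^{n-2}\,\mathbb D^0_{\Lambda R}. \tag{5.1}$$
Only case (S) needs a proof. There $\varphi(0)=\tilde\varphi(0)=0$, so $|\varphi-\tilde\varphi|\le\mathbb D^0_{\Lambda R}$ on $\{|y'|\le R\}$. By (O2), the function $\varphi-\tilde\varphi$ has a bounded number of monotonicity intervals on each coordinate line. Therefore
$$\int_{|y'|\le R}|w-\tilde w|\le\int_{|y'|\le R}|\nabla(\varphi-\tilde\varphi)|\le CR^{n-2}\,\mathbb D^0_{\Lambda R},$$
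which proves (5.1).

Set $\mathbb D^0=\sup_{R\ge1}\min(1/R,\mathbb D^0_R)$. This is a metric on the pairs $(P,\varphi)$, for which the pairs with $|P|\le T$ form a compact set. If $\mathbb D^0<1/R$, then $\mathbb D^0_R\le\mathbb D^0$.

Fix $j$, and fix $T\ge|P_x|$ for some $x\in\Sigma$. A *configuration at scale $\varepsilon$* is given by points $x_1,\dots,x_j\in K$, not necessarily distinct, with $|P_{x_a,\varepsilon}|\le T$. Its data are
$$(P_{x_a,\varepsilon},\varphi_{x_a,\varepsilon})_{a\le j}\qquad\text{and}\qquad\Big(\frac{\varepsilon}{\varepsilon+|x_a-x_b|}\Big)_{a,b\le j}.$$
We compare data by the maximum of the distances between their components. The data at scale $\varepsilon$ form a non-empty subset $\mathfrak C_\varepsilon$ of a fixed compact metric space.

**Lemma 5.1.** *There is $\theta\in(0,1]$ such that the Hausdorff distance $H(\varepsilon_1,\varepsilon_2)$ between $\mathfrak C_{\varepsilon_1}$ and $\mathfrak C_{\varepsilon_2}$ is at most $C\varepsilon^\theta$ whenever $\varepsilon_1,\varepsilon_2\le\varepsilon<1$.*

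*Proof.* By (O1), $H$ is definable, and so is $\omega(\varepsilon)=\sup_{\varepsilon_1,\varepsilon_2\le\varepsilon}H(\varepsilon_1,\varepsilon_2)$.

The non-empty closed subsets of a compact metric space form a compact space. So there is a sequence $s_k\to0$ along which $\mathfrak C_{s_k}$ is Cauchy. Let $\eta>0$. For large $k$, the definable set $\{s:H(s_k,s)<\eta\}$ contains all $s_l$ with $l\ge k$. By (O2), it contains an interval $(0,s_*)$. Hence $\omega\le2\eta$ on this interval. Thus $\omega(\varepsilon)\to0$, and (O3) concludes the proof. ∎

### 5.2. Localization of several functions

The next lemma does not use analyticity.

**Lemma 5.2.** *There are $T,c,C$ such that the following holds for small $\varepsilon$ and $C\le R\le c/\varepsilon$. There are a radius $\rho\in[R,CR]$, at most $j$ points $x_a\in K$, and admissible functions $v_1,\dots,v_j$ such that:*

1. *$|P_{x_a,\varepsilon}|\le T$, and $|x_a-x_b|\ge10\rho\varepsilon$ for $a\ne b$;*
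2. *each $v_l$ vanishes outside one of the balls $\mathcal B(x_a/\varepsilon,\rho)$;*
3. *the span of the $v_l$ has dimension $j$, and on it $m_\varepsilon$ is positive definite and $q_\varepsilon\le(e_j(\varepsilon)+CR^{-1/2})\,m_\varepsilon$.*

*Proof.* Choose a $j$-dimensional space $V$ on which $m_\varepsilon$ is positive definite and $q_\varepsilon\le(e_j+1/R)\,m_\varepsilon$. Let $u_1,\dots,u_j$ be an $m_\varepsilon$-orthonormal basis of $V$.

For $s\in[0,R]^n$, consider the grid of cubes of side $R$ with vertices in $s+R\mathbb Z^n$. Let $G_s$ be the set of points within distance $2$ of a face. A given point lies in $G_s$ for a proportion at most $4n/R$ of the shifts $s$. By averaging, Corollary 3.2(a) and (3.6), there is an $s$ with
$$\sum_l\Big(m_\varepsilon(\mathbf 1_{G_s}u_l)+\int_{G_s\cap U_\varepsilon}|u_l|^2\Big)\le\frac CR .$$

Keep only the cubes $Q$ that meet $K_\varepsilon$. Their parts in $\Omega_\varepsilon$ lie in $U_\varepsilon$. For each of them, choose $\chi_Q\in C_c^\infty(Q,[0,1])$ equal to $1$ on $Q\setminus G_s$, with $|\nabla\chi_Q|\le C$. Put $\chi=\sum\chi_Q$. For $u\in V$, the Cauchy–Schwarz inequality gives
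$$m_\varepsilon(\chi u)\ge(1-C/R)\,m_\varepsilon(u),\qquad q_\varepsilon(\chi u)^{1/2}\le q_\varepsilon(u)^{1/2}+CR^{-1/2}m_\varepsilon(u)^{1/2}.$$
So $\chi V$ has dimension $j$, and $q_\varepsilon\le L\,m_\varepsilon$ on it, with $L=e_j+CR^{-1/2}$.

Now $\chi V\subset\bigoplus_Q\chi_QV$. This finite-dimensional sum is orthogonal for both forms, and $q_\varepsilon$ is positive definite on it. Diagonalize $m_\varepsilon$ with respect to $q_\varepsilon$ on each summand. By the min-max principle, at least $j$ of the resulting basis vectors satisfy $q_\varepsilon\le L\,m_\varepsilon$. Call them $v_1,\dots,v_j$. They satisfy property 3.

By Corollary 3.2(b), the support of $v_l$ contains a point $x_l/\varepsilon$ with $x_l\in K$ and $|P_{x_l,\varepsilon}|\le T$. So property 2 holds with $\rho=\sqrt nR$. If two centres $x_a/\varepsilon$ are closer than $10\rho$, delete one and replace $\rho$ by $11\rho$. After at most $j-1$ such steps, property 1 holds as well. ∎

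### 5.3. Conclusion

Take $T$ as in Lemma 5.2, enlarged if necessary, and $\theta$ from Lemma 5.1. Let $\varepsilon$ be small, let $\varepsilon_1,\varepsilon_2\le\varepsilon$, and define $R$ by
$$R^{\kappa+4}=\varepsilon^{-\theta/(2n)} .$$
Apply Lemma 5.2 at scale $\varepsilon_1$. Repeat one point if necessary to obtain a configuration $(x_a)$. By Lemma 5.1, there is a configuration $(\tilde x_a)$ at scale $\varepsilon_2$ whose data are within $C\varepsilon^\theta$ of those of $(x_a)$.

We have $\varepsilon^\theta\rho\to0$. So for two different balls of Lemma 5.2,
$$\frac{\varepsilon_2}{\varepsilon_2+|\tilde x_a-\tilde x_b|}\le\frac1{1+10\rho}+C\varepsilon^\theta\le\frac1{1+5\rho}.$$
The corresponding balls $\mathcal B(\tilde x_a/\varepsilon_2,\rho+1)$ are therefore disjoint. Moreover, by (5.1),
$$\mathbb D_{(n+3)\rho}\big(X_{x_a,\varepsilon_1},X_{\tilde x_a,\varepsilon_2}\big)\le CR^{n-2}\varepsilon^\theta .$$

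In each ball we apply Lemma 3.3 three times: from $\Omega_{\varepsilon_1}$ to $X_{x_a,\varepsilon_1}$, then to $X_{\tilde x_a,\varepsilon_2}$, then to $\Omega_{\varepsilon_2}$. Each error is at most $CR^{\kappa+3}\varepsilon^{\theta/(2n)}=C/R$.

Since the supports remain disjoint, (3.5) yields a $j$-dimensional test space at scale $\varepsilon_2$. It gives
$$e_j(\varepsilon_2)\le e_j(\varepsilon_1)+CR^{-1/2}.$$
The roles of $\varepsilon_1$ and $\varepsilon_2$ are symmetric. So $e_j$ has a limit $\mathscr E_j$, and
$$|e_j(\varepsilon)-\mathscr E_j|\le C\varepsilon^{\theta/(4n(\kappa+4))}.$$
The limit is positive by (3.6), and $\mathscr E_1=\mathscr E$ by Theorem 1.1. This proves Theorem 1.2. ∎

## 6. Taxonomy and examples in dimension 2

In this section $B$ is a scalar function. Energies are invariant under rigid motions and under $B\mapsto-B$, and we identify models accordingly.

### 6.1. Interior tangent models of an analytic field

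Let $B$ be analytic with $\kappa\ge2$, and let $0\in\Sigma\cap\Omega$. A tangent model *over $0$* is one obtained with $x_k\to0$.

Suppose that $P_0=b\,y_2^\kappa$. Let $x_2=\gamma(x_1)$ be the curve on which $\partial_2^{\kappa-1}B=0$. For $2\le l\le\kappa$, set
$$a_l(x_1)=\frac{\partial_2^{\kappa-l}B(x_1,\gamma(x_1))}{(\kappa-l)!},\qquad\nu=\min_l\frac{\operatorname{ord}_0a_l}{l},\qquad c_l^\pm=\lim_{x_1\to0^\pm}\frac{a_l(x_1)}{|x_1|^{l\nu}} .$$
If all the $a_l$ vanish identically, set $c_l^\pm=0$.

**Proposition 6.1.** *If $P_0$ is not a multiple of a power of a linear form, the tangent models over $0$ are the translates of $P_0$. If $P_0=b\,y_2^\kappa$, they are the translates of*
$$b\,y_2^\kappa+\sum_{l=2}^\kappa c_l^\pm s^l\,y_2^{\kappa-l},\qquad s\ge0 .$$

*Proof.* In the first case, $P_0$ is invariant in no direction. So $x\mapsto(\partial^\alpha B(x))_{|\alpha|=\kappa-1}$ has an injective differential at $0$. If $P_{x,\varepsilon}$ is bounded and $x$ is near $0$, then $x=O(\varepsilon)$, and the limit is a translate of $P_0$.

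In the second case, $\gamma=O(x_1^2)$ and $\nu>1$. With $t=x_2-\gamma(x_1)$,
$$B=(b+o(1))\,t^\kappa+\sum_la_l(x_1)\,t^{\kappa-l}.$$
Boundedness of $P_{x,\varepsilon}$ gives first $t=O(\varepsilon)$, and then $a_l(x_1)=O(\varepsilon^l)$. If all the $a_l$ vanish, we are done. Otherwise $|x_1|^\nu=O(\varepsilon)$. Along a subsequence, $t/\varepsilon$ converges, $x_1$ has a fixed sign, and $|x_1|^\nu/\varepsilon\to s$. Since $\nu>1$, we have $\varepsilon^{-l}a_l(x_1+\varepsilon y_1)\to c_l^\pm s^l$ locally uniformly in $y_1$. Every $s\ge0$ and both signs occur. ∎

### 6.2. One-dimensional models

Let $I=\mathbb R_+$, or $I=\mathbb R$ in cases (D) and (N). For a polynomial $b$, let $\mathcal E_I(b)$ be the energy of the field $b(y_2)$ on $\mathbb R\times I$, with $w=1$. Let $a$ be the primitive of $b$ that vanishes at $0$. A partial Fourier transform gives
$$\mathcal E_I(b)=\inf_{\xi\in\mathbb R}\ \inf_f\ \frac1{m(f)}\int_I\big(|f'|^2+(a-\xi)^2|f|^2\big)\,dt .$$
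Here $m(f)=\int_I|f|^2$, except in case (S), where $m(f)=|f(0)|^2$. In case (D) on $\mathbb R_+$, we impose $f(0)=0$.

If $b$ is odd, the potential is even. Then $\mathcal E_{\mathbb R}(b)$ equals the Neumann value of $\mathcal E_{\mathbb R_+}(b)$.

**Lemma 6.2.** *Let $0\le l<k$. Let $I=\mathbb R_+$, or else let $I=\mathbb R$ with $k$ even and $l=0$. Then*
$$\mathcal E_I(t^k+st^l)\ge\mathcal E_I(t^k)\ \text{ for all }s\ge0,\qquad\mathcal E_I(t^k-st^l)<\mathcal E_I(t^k)\ \text{ for small }s>0 .$$

*Proof.* Put $a=t^{k+1}/(k+1)$ and $g=t^{l+1}/(l+1)$. Both are strictly increasing on $I$.

Let $s\ge0$. If $\xi=(a+sg)(\tau)$ for some $\tau\in\overline I$, then $|a+sg-\xi|\ge|a-a(\tau)|$. Otherwise $I=\mathbb R_+$ and $\xi<0$, so that $|a+sg-\xi|\ge|a|$. This proves the first inequality.

For fixed $L$, the length of $\{t\in I:|a(t)-\xi|\le L\}$ tends to $0$ as $|\xi|\to\infty$. So the inner infimum for $b=t^k$ tends to infinity with $|\xi|$. By compactness, $\mathcal E_I(t^k)$ is attained at some pair $(\xi,f)$ with $f$ real. The function $f$ solves a linear differential equation, so its zeros are isolated.

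Minimality in $\xi$ gives $\int_I(a-\xi)f^2=0$. Hence $\xi=a(\tau)$ for some $\tau\in I$, and
$$\int_I(a-\xi)\,g\,f^2=\int_I\big(a-a(\tau)\big)\big(g-g(\tau)\big)f^2>0 .$$
The integral converges because $|g|\le C(1+|a-\xi|)$. Using $(\xi,f)$ as a test pair for $t^k-st^l$ therefore lowers the quotient to first order in $s$. ∎

### 6.3. Sliding models with lower energy: proof of Theorem 1.3(a)

Let $B=|x|^2-x_1$. Its zero set is a circle, tangent to the boundary from inside at $(1,0)$, on which $|\nabla B|=1$. The sitting models have the field $t$, on a half-plane at $(1,0)$ and on the whole plane elsewhere. So $\Theta=\mathcal E_{\mathbb R_+}(t)$ in cases (N) and (S).

On the unit circle, $B=1-x_1$. Given $s>0$, choose boundary points where $B=s\varepsilon$. They tend to $(1,0)$, and the limit model is the field $s-t$ on the half-plane $t>0$. By Lemma 6.2, $\mathscr E\le\mathcal E_{\mathbb R_+}(t-s)<\Theta$ for small $s$.

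For $B=x_2^2-x_1^4$, we have $\Sigma=\{0\}$ and $\Theta=\mathcal E_{\mathbb R}(t^2)$. Proposition 6.1 and Lemma 6.2 give
$$\mathscr E=\inf_{s\ge0}\mathcal E_{\mathbb R}(t^2-s^2)<\Theta .\qquad∎$$

### 6.4. Vanishing of order at most one: proof of Theorem 1.3(b)

By Theorem 1.1, it suffices to show that $\limsup_{\varepsilon\to0}e_1\le E(X)$ for every tangent model $X=\lim X_{x_k,\varepsilon_k}$. We may assume that $x_k\to x_0\in\Sigma$. For sitting models, this inequality follows from Proposition 4.2(a).

*The domain of $X$ is the plane.* Then $\operatorname{dist}(x_k,\partial\Omega)/\varepsilon_k\to\infty$. If $\kappa=0$, put $\tilde x_k=x_k$. If $\kappa=1$, then $B(x_k)=O(\varepsilon_k)$ and $\nabla B(x_0)\ne0$, so $B$ has a zero $\tilde x_k\in\Omega$ within $O(\varepsilon_k)$ of $x_k$.

The sitting model at $\tilde x_k$ has energy $|B(\tilde x_k)|$ in the first case and $|\nabla B(\tilde x_k)|^{2/3}\mathcal E_{\mathbb R}(t)$ in the second. These energies tend to $E(X)$, which gives the inequality.

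*The domain of $X$ is a half-plane.* After translating $X$, we may assume that $x_k\in\partial\Omega$. If $\kappa=0$, then $X$ is a sitting model. If $\kappa=1$, its field is $\nabla B(x_0)\cdot y+s$ with $s=\lim B(x_k)/\varepsilon_k$, and it is a sitting model when $s=0$.

Let $s\ne0$. Then $B(x_0)=0$, and $B(x_k)$ has the sign of $s$ for large $k$. Apply the intermediate value theorem on the boundary arcs from $x_0$ to $x_k$. For *every* small $\varepsilon$, it gives a point $x_\varepsilon\in\partial\Omega$ with $B(x_\varepsilon)=s\varepsilon$, and these points can be chosen so that $x_\varepsilon\to x_0$. Thus $X_{x_\varepsilon,\varepsilon}\to X$, and Proposition 4.2(a) applies to every sequence of scales. ∎

### 6.5. Oscillating energies: proof of Theorem 1.3(c)

Set $\rho=e^{-1/x_1^2}$ and $\vartheta=1/x_1$. Products of $\rho$ with trigonometric functions of $\vartheta$ are extended by $0$ at $x_1=0$. We use the scales $\varepsilon_k=e^{-(k\pi)^2}$. If $\rho/\varepsilon_k\to s>0$, then $\vartheta^2=(k\pi)^2+O(1)$, so
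$$|\vartheta|=k\pi+o(1). \tag{6.1}$$

*At the boundary.* Let $\Omega\subset\{x_2>0\}$ be a smooth bounded domain that coincides with this half-plane near $0$. Let
$$B=x_2^2+\rho\cos\vartheta\;x_2-\rho^2\sin^2\vartheta .$$
This field is smooth, and $\kappa=2$ in all three cases. It satisfies
$$(\partial_2B)^2-4B=\rho^2(\cos^2\vartheta+4\sin^2\vartheta)\ge\rho^2 .$$
If $P_{x,\varepsilon}$ stays bounded, then $B(x)=O(\varepsilon^2)$ and $\partial_2B(x)=O(\varepsilon)$. Hence $\rho=O(\varepsilon)$, then $x_2=O(\varepsilon)$, and $x\to0$.

Near $0$, the derivatives of $\rho\cos\vartheta$ are $O(\rho^{3/4})$ and those of $\rho^2\sin^2\vartheta$ are $O(\rho^{7/4})$. So all terms of $P_{x,\varepsilon}$ that contain $y_1$ tend to $0$.

Consider a limit model along the scales $\varepsilon_k$, with $k$ of fixed parity. We may assume that $\rho/\varepsilon_k\to s\ge0$. By (6.1), the model is a translate of the field $t^2+(-1)^kst$ on the half-plane $t>0$. Every $s\ge0$ occurs, by choosing $x_2=0$ and $\rho=s\varepsilon_k$. Proposition 4.2 and Lemma 6.2 now give, for small $s>0$,
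$$\limsup_{k\ \mathrm{odd}}e_1(\varepsilon_k)\le\mathcal E_{\mathbb R_+}(t^2-st)<\mathcal E_{\mathbb R_+}(t^2)\le\liminf_{k\ \mathrm{even}}e_1(\varepsilon_k).$$

*In the interior.* On the unit disc, let
$$B=x_2^3+\rho^2\cos\vartheta\;x_2+\rho^3\sin\vartheta .$$
Here $\kappa=3$ and $\Sigma=\{0\}$. If $P_{x,\varepsilon}$ is bounded, the bounds on $\partial_2^2B$, $\partial_2B$ and $B$ give in turn
$$x_2=O(\varepsilon),\qquad\rho^2\cos\vartheta=O(\varepsilon^2),\qquad\rho^3\sin\vartheta=O(\varepsilon^3).$$
So again $\rho=O(\varepsilon)$. The derivatives of the two coefficients are $O(\rho^{7/4})$ and $O(\rho^{11/4})$, so the terms containing $y_1$ disappear in the limit.

Along $\varepsilon_k$, the limit models are the translates of the fields $t^3+(-1)^ks^2t$ on the plane, with $s\ge0$. These fields are odd, so their energies equal the Neumann energies on the half-plane. Lemma 6.2 separates the two parities as before. ∎

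## 7. Conclusion: extensions and remaining questions

*Other tame fields.* Analyticity entered only through (O1)–(O3). Suppose that $\Omega$, and the derivatives of $B$ of order at most $\kappa$ on $K$, are definable in any o-minimal expansion of the real field. Then (O1) and (O2) hold, and Lemma 5.1 holds with $o(1)$ in place of $C\varepsilon^\theta$. In Section 5.3 one may fix $R$, let $\varepsilon\to0$, and then let $R\to\infty$. Hence every $e_j$ still has a limit. This covers flat terms such as $e^{-1/x_1^2}$, so the obstruction in Section 6.5 comes from the oscillation.

*What is not proved.* The exponents $\delta_j$ come from (O3), and we have no explicit value for them. For $j\ge2$, we prove that $\mathscr E_j$ exists but give no formula for it. Domains with cusps and fields with zeros of infinite order are not covered.
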